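\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{RemarkNoNumber}{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title[A short proof of the dimension bound]{A short proof of the dimension bound in monotonicity methods for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35R30}
\keywords{inverse problems, Helmholtz equation, monotonicity method}

\begin{abstract}
Harrach, Pohjola and Salo proved that for scattering coefficients $q_1 \leq q_2$, the difference $\Lambda(q_2) - \Lambda(q_1)$ of Neumann-to-Dirichlet operators has at most $d(q_2) - d(q_1)$ negative eigenvalues, where $d(q)$ counts the positive Neumann eigenvalues of $\Delta + k^2 q$. Their proof relies on analytic perturbation theory and unique continuation. We obtain the same theorem by completing a square and comparing the dimensions of two spaces. The argument also confirms their numerical observation that the bound need not be attained when $q_2 - q_1$ is large.
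\end{abstract}

\maketitle

\section{Introduction} \label{sec_introduction}

Monotonicity methods locate inclusions in a body by comparing boundary measurements in the sense of quadratic forms. The model case is the conductivity equation, where raising the conductivity lowers the Neumann-to-Dirichlet operator \cite{TR02, HU13}. For the Helmholtz equation the energy is indefinite, and the corresponding comparison is only valid after a finite dimensional space of boundary data has been discarded \cite{HPS19a}. The purpose of this note is to give an elementary proof of the bound obtained in \cite{HPS19b} for the dimension of that space.

We first recall the setting. Fix $k > 0$ and a bounded Lipschitz domain $\Omega \subset \mR^n$, $n \geq 2$. All functions are real valued, and $(\,\cdot\,,\,\cdot\,)$ is the inner product of $L^2(\p \Omega)$. Given $q \in L^{\infty}(\Omega)$, we call $k$ \emph{non-resonant} for $q$ if $0$ is not a Neumann eigenvalue of $\Delta + k^2 q$ (this forces $q \not\equiv 0$). In that case each $g \in L^2(\p \Omega)$ determines a unique weak solution $u \in H^1(\Omega)$ of
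\begin{equation} \label{neumann_problem}
(\Delta + k^2 q) u = 0 \text{ in $\Omega$}, \qquad \p_{\nu} u|_{\p \Omega} = g,
\end{equation}
and the Neumann-to-Dirichlet operator $\Lambda(q): g \mapsto u|_{\p \Omega}$ is compact and self-adjoint on $L^2(\p \Omega)$. We write $d(q)$ for the number of positive Neumann eigenvalues of $\Delta + k^2 q$, which is finite, and $d(q_1,q_2)$ for the number of negative eigenvalues of $\Lambda(q_2) - \Lambda(q_1)$. Both counts include multiplicities.

For $q_1 \leq q_2$, the estimate $d(q_1,q_2) \leq d(q_2)$ was found in \cite[Theorem 3.5]{HPS19a}. The main result of \cite{HPS19b}, Theorem 1.1 there, sharpens it as follows.

\begin{Theorem}[Harrach, Pohjola and Salo] \label{thm_main}
Suppose that $k$ is non-resonant for $q_1, q_2 \in L^{\infty}(\Omega)$ and that $q_1 \leq q_2$ almost everywhere. Then
\[
d(q_1,q_2) \leq d(q_2) - d(q_1).
\]
\end{Theorem}

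In particular, when $d(q_1) = d(q_2)$ the operator $\Lambda(q_2) - \Lambda(q_1)$ is positive semidefinite, which is \cite[Theorem 1.2]{HPS19b}.

The proof in \cite{HPS19b} deforms $q_1$ into $q_2$ and follows the solution of \eqref{neumann_problem} through every resonance on the way. This requires analytic branches of eigenvalues and eigenfunctions, unique continuation from sets of positive measure, and uniform estimates near the resonances. That paper also contains an elementary proof for constant $q_1$ and $q_2$, based on a common basis of eigenfunctions.

The idea of the present proof is to read the assertion as $d(q_1,q_2) + d(q_1) \leq d(q_2)$, and to exhibit enough functions of negative energy for $q_2$. Let $B_j[w] = \int_{\Omega} (|\nabla w|^2 - k^2 q_j w^2) \,dx$, and let $u_j^g$ solve \eqref{neumann_problem} with $q = q_j$. Completing a square gives
\begin{equation} \label{key_inequality}
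B_2[u_2^g - u_1^g + \varphi] \leq ((\Lambda(q_2) - \Lambda(q_1)) g, g) + B_1[\varphi]
\end{equation}
for all $g \in L^2(\p \Omega)$ and $\varphi \in H^1(\Omega)$. No term on the right couples $g$ with $\varphi$. Hence the negative directions of $\Lambda(q_2) - \Lambda(q_1)$ and those of $B_1$ produce independent negative directions of $B_2$, and there are only $d(q_2)$ of these. Beyond the definitions, the only tool is the expansion in Neumann eigenfunctions.

The bound in Theorem \ref{thm_main} is attained in some cases \cite[Theorem 1.4]{HPS19b}. On the other hand, the computations in \cite[Section 4.3]{HPS19b} suggest strict inequality for large $q_2 - q_1$, and it was left open there whether this effect is real. A third variable in \eqref{key_inequality} gives the following criterion, which shows that it is.

\begin{Theorem} \label{thm_strict}
In the situation of Theorem \ref{thm_main}, assume also that $q_2 - q_1 \geq c$ for a constant $c > 0$. Let $Z \subset H^2_0(\Omega)$ be a subspace on which the form
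\[
T[z] = \int_{\Omega} \frac{(\Delta z + k^2 q_1 z)(\Delta z + k^2 q_2 z)}{k^2 (q_2 - q_1)} \,dx
\]
is negative definite. Then $d(q_1,q_2) \leq d(q_2) - d(q_1) - \dim(Z)$.
\end{Theorem}

We now comment on related work and on the origin of the ingredients. The case $\varphi = 0$ of \eqref{key_inequality} underlies the bound $d(q_2)$ in \cite[Section 3.2]{HPS19a}, and estimates of that type go back to \cite{KSS97, Ike98}. What we add to that argument is the free function $\varphi$. The device of enlarging a span of eigenfunctions by solutions of the equation and then counting dimensions is familiar from Filonov's proof \cite{Fil05} of Friedlander's inequality between Dirichlet and Neumann eigenvalues.

The linear algebra behind Theorem \ref{thm_main} is also known. If $n_-$ counts negative eigenvalues, then invertible Hermitian matrices $A_1 \geq A_2$ satisfy $n_-(A_2^{-1} - A_1^{-1}) = n_-(A_2) - n_-(A_1)$. This follows from Haynsworth's inertia formula for Schur complements, see \cite[formula (1.11) and Section 5]{BCLS24}. For operators, the case of equal indices is treated in \cite{BHSW14} and the references there, and Haynsworth's formula in \cite[Section 2]{BK22}. One could reach Theorem \ref{thm_main} by applying the latter to a suitable block operator and factorizing the difference of the solution operators. Inequality \eqref{key_inequality} replaces both the inertia theorem and this reduction, and none of these results is used below. Finally, $T$ is the quadratic form of the interior transmission problem \cite{PS08}. Transmission eigenvalues were related to the negative eigenvalues of a difference of boundary maps, by a continuity argument in the frequency, in \cite{LV12}.

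Section \ref{sec_upper} contains the entire proof of Theorem \ref{thm_main}. In Section \ref{sec_strict} we prove Theorem \ref{thm_strict} and apply it to the example on the unit square from \cite{HPS19b}.

\section{The upper bound for the number of negative eigenvalues} \label{sec_upper}

For $j = 1, 2$ and $v, w \in H^1(\Omega)$ put
\[
B_j(v,w) = \int_{\Omega} (\nabla v \cdot \nabla w - k^2 q_j v w) \,dx, \qquad B_j[w] = B_j(w,w).
\]
The solution $u_j^g$ depends linearly on $g$, and by the definition of a weak solution
\begin{equation} \label{weak_form}
B_j(u_j^g, v) = (g, v|_{\p \Omega}), \qquad v \in H^1(\Omega).
\end{equation}

Let $E_j \subset H^1(\Omega)$ be spanned by the Neumann eigenfunctions of $\Delta + k^2 q_j$ with positive eigenvalues, so that $\dim(E_j) = d(q_j)$. If $(\psi_l)$ is an orthonormal basis of $L^2(\Omega)$ formed by Neumann eigenfunctions of this operator, with eigenvalues $\lambda_l$, one has the standard expansion $B_j[w] = -\sum_l \lambda_l (w, \psi_l)_{L^2(\Omega)}^2$ for $w \in H^1(\Omega)$. Therefore
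\begin{equation} \label{signs}
B_j[w] < 0 \text{ for $w \in E_j \setminus \{0\}$}, \qquad B_j[w] \geq 0 \text{ for $w \in H^1(\Omega) \cap E_j^{\perp}$},
\end{equation}
where the orthogonal complement is taken in $L^2(\Omega)$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
There are two steps.

\vspace{10pt}

{\it Step 1:} Proof of \eqref{key_inequality}. \\

\noindent
Let $g \in L^2(\p \Omega)$ and $v \in H^1(\Omega)$. Expanding the square and using \eqref{weak_form}, we get
\[
B_j[u_j^g - v] = (\Lambda(q_j) g, g) - 2 (g, v|_{\p \Omega}) + B_j[v], \qquad j = 1, 2.
\]
The middle term does not depend on $j$, so subtraction gives
\begin{equation} \label{key_identity}
B_2[u_2^g - v] - B_1[u_1^g - v] = ((\Lambda(q_2) - \Lambda(q_1)) g, g) - k^2 \int_{\Omega} (q_2 - q_1) v^2 \,dx.
\end{equation}
The integral is nonnegative, and the choice $v = u_1^g - \varphi$ yields \eqref{key_inequality}.

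\vspace{10pt}

{\it Step 2:} Comparison of dimensions. \\

\noindent
Let $G$ be the linear span of the eigenfunctions of $\Lambda(q_2) - \Lambda(q_1)$ with negative eigenvalues. Then $\dim(G) = d(q_1,q_2)$, and $((\Lambda(q_2) - \Lambda(q_1)) g, g) < 0$ for $g \in G \setminus \{0\}$. With $P$ the orthogonal projection of $L^2(\Omega)$ onto $E_2$, consider the linear map
\[
G \times E_1 \to E_2, \ \ (g, \varphi) \mapsto P(u_2^g - u_1^g + \varphi).
\]
For a pair $g, \varphi$ in its kernel, \eqref{signs} and \eqref{key_inequality} give
\[
0 \leq B_2[u_2^g - u_1^g + \varphi] \leq ((\Lambda(q_2) - \Lambda(q_1)) g, g) + B_1[\varphi].
\]
Since $g \in G$ and $\varphi \in E_1$, the right hand side is negative unless $g = 0$ and $\varphi = 0$. Thus the map is injective, and $d(q_1,q_2) + d(q_1) \leq d(q_2)$.
\end{proof}

\begin{RemarkNoNumber}
The hypothesis $q_1 \leq q_2$ entered only through the inequality $B_2[v] \leq B_1[v]$. The same proof therefore covers the operators $\nabla \cdot \sigma_j \nabla + k^2 q_j$ with conormal boundary data, where the coefficients are bounded and measurable, $\sigma_1 \geq \sigma_2 \geq c > 0$, $q_1 \leq q_2$, and $k$ is non-resonant for both operators.
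\end{RemarkNoNumber}

\section{Strict inequality in the dimension bound} \label{sec_strict}

In this section we add a function $z \in H^2_0(\Omega)$ to the test functions of Section \ref{sec_upper}. As usual, $H^2_0(\Omega)$ is the closure of $C_c^{\infty}(\Omega)$ in $H^2(\Omega)$.

\subsection{The improved bound}

Write $\rho = k^2 (q_2 - q_1)$ and $L_j = \Delta + k^2 q_j$, so that $L_1 = L_2 - \rho$.

\begin{proof}[Proof of Theorem \ref{thm_strict}]
Let $g \in L^2(\p \Omega)$, $\varphi \in H^1(\Omega)$ and $z \in H^2_0(\Omega)$, and put $v = u_1^g - \varphi$ as before. We have $B_2(u_2^g, z) = 0$ by \eqref{weak_form}, and $B_2(w,z) = -\int_{\Omega} w L_2 z \,dx$ for all $w \in H^1(\Omega)$ by integration by parts. Together with \eqref{key_identity} this gives
\begin{multline*}
B_2[u_2^g - v + z] = ((\Lambda(q_2) - \Lambda(q_1)) g, g) + B_1[\varphi] \\
 + \int_{\Omega} (-\rho v^2 + 2 v L_2 z - z L_2 z) \,dx.
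\end{multline*}
Since $-\rho v^2 + 2 v L_2 z \leq \rho^{-1} (L_2 z)^2$, the integrand is at most $\rho^{-1} (L_1 z)(L_2 z)$. Hence
\[
B_2[u_2^g - u_1^g + \varphi + z] \leq ((\Lambda(q_2) - \Lambda(q_1)) g, g) + B_1[\varphi] + T[z].
\]
The right hand side is negative definite on $G \times E_1 \times Z$. As in Step 2 above, it follows that $(g, \varphi, z) \mapsto P(u_2^g - u_1^g + \varphi + z)$ maps this space injectively into $E_2$.
\end{proof}

\subsection{Constant coefficients on the unit square}

Take $\Omega = (0,1)^2$, $k = 1$, and non-resonant constants $q_1 = a < b = q_2$. The function $f(t) = \sin^2(\pi t)$ lies in $H^2_0(0,1)$, and the integrals of $f^2$, $(f')^2$ and $(f'')^2$ over $(0,1)$ are $3/8$, $\pi^2/2$ and $2\pi^4$. Thus $z(x,y) = f(x) f(y)$ lies in $H^2_0(\Omega)$, and with norms in $L^2(\Omega)$ we find
\begin{align*}
(b-a) T[z] &= \norm{\Delta z}^2 - (a+b) \norm{\nabla z}^2 + ab \norm{z}^2 \\
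 &= 2 \pi^4 - \frac{3 \pi^2}{8} (a+b) + \frac{9}{64} ab.
\end{align*}
For $a = -10$, the first value considered in \cite[Section 4.3]{HPS19b}, and for $b > 0$, this is less than $232 - 5.1\, b$. Theorem \ref{thm_strict} with $Z = \mathrm{span}\{z\}$ now shows that
\[
d(-10, b) \leq d(b) - d(-10) - 1 \qquad \text{for every non-resonant $b \geq 46$}.
\]
So in this range the number of negative eigenvalues does lie below the bound of Theorem \ref{thm_main}, as the computations in \cite{HPS19b} indicated. We make no claim about the exact values computed there.

\begin{thebibliography}{BHSW14}

\bibitem[BCLS24]{BCLS24}
Gregory Berkolaiko, Graham Cox, Yuri Latushkin, and Selim Sukhtaiev.
\newblock The calculus of {D}uistermaat's triple index.
\newblock {\em arXiv preprint arXiv:2412.20825}, 2024.

\bibitem[BHSW14]{BHSW14}
Jussi Behrndt, Seppo Hassi, Henk de~Snoo, and Hendrik Wietsma.
\newblock Antitonicity of the inverse for selfadjoint matrices, operators, and relations.
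\newblock {\em Proc. Amer. Math. Soc.}, 142(8):2783--2796, 2014.

\bibitem[BK22]{BK22}
Gregory Berkolaiko and Peter Kuchment.
\newblock Spectral shift via ``lateral'' perturbation.
\newblock {\em J. Spectr. Theory}, 12(1):83--104, 2022. arXiv:2011.11142.

\bibitem[Fil05]{Fil05}
Nikolai Filonov.
\newblock On an inequality between {D}irichlet and {N}eumann eigenvalues for the {L}aplace operator.
\newblock {\em St. Petersburg Math. J.}, 16(2):413--416, 2005.

\bibitem[HPS19a]{HPS19a}
Bastian Harrach, Valter Pohjola, and Mikko Salo.
\newblock Monotonicity and local uniqueness for the {H}elmholtz equation.
\newblock {\em Anal. PDE}, 12(7):1741--1771, 2019.

\bibitem[HPS19b]{HPS19b}
Bastian Harrach, Valter Pohjola, and Mikko Salo.
\newblock Dimension bounds in monotonicity methods for the {H}elmholtz equation.
\newblock {\em SIAM J. Math. Anal.}, 51(4):2995--3019, 2019.

\bibitem[HU13]{HU13}
Bastian Harrach and Marcel Ullrich.
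\newblock Monotonicity-based shape reconstruction in electrical impedance tomography.
\newblock {\em SIAM J. Math. Anal.}, 45(6):3382--3403, 2013.

\bibitem[Ike98]{Ike98}
Masaru Ikehata.
\newblock Size estimation of inclusion.
\newblock {\em J. Inverse Ill-Posed Probl.}, 6(2):127--140, 1998.

\bibitem[KSS97]{KSS97}
Hyeonbae Kang, Jin~Keun Seo, and Dongwoo Sheen.
\newblock The inverse conductivity problem with one measurement: stability and estimation of size.
\newblock {\em SIAM J. Math. Anal.}, 28(6):1389--1405, 1997.

\bibitem[LV12]{LV12}
Evgeny Lakshtanov and Boris Vainberg.
\newblock Bounds on positive interior transmission eigenvalues.
\newblock {\em Inverse Problems}, 28(10):105005, 2012.

\bibitem[PS08]{PS08}
Lassi P{\"a}iv{\"a}rinta and John Sylvester.
\newblock Transmission eigenvalues.
\newblock {\em SIAM J. Math. Anal.}, 40(2):738--753, 2008.

\bibitem[TR02]{TR02}
Antonello Tamburrino and Guglielmo Rubinacci.
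\newblock A new non-iterative inversion method for electrical resistance tomography.
\newblock {\em Inverse Problems}, 18(6):1809, 2002.

\end{thebibliography}

\end{document}
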